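# Exact preparation of arbitrary spin eigenstates in polylogarithmic depth with exchange interaction and no ancillary qubits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spin eigenstates include the Dicke states and the sub-radiant states, and are widely used entangled resources. Sharma and Tulapurkar showed that any genealogical spin eigenstate of $n$ qubits can be grown in $O(n)$ stages of exchange interaction and single qubit rotations. Later schemes remain linear in depth, apply only to special families such as the Dicke states, or use ancillas. We show that all $2^n$ of these states can be prepared exactly, without ancillas or measurements, in $O(\log^3 n\log\log n)$ stages with $O(n\log^3 n)$ gates. The scheme reads the Clebsch-Gordan coefficients as an urn process, runs many steps of the process at once, and then erases the random numbers that drove it. If only rotations about the $z$-axis are allowed, the cost remains polylogarithmic for almost all states without ancillas, and for all states with an arbitrarily small fixed fraction of extra qubits. As a use case, we run the scheme on a register whose all-coupled interaction is never switched off.

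## I. Introduction

A generic state of $n$ qubits takes exponentially many gates to prepare, so efficient schemes must rely on structure. Rotational symmetry provides such structure. Eigenstates of total spin describe super-radiance and sub-radiance [1] and form the standard spin-adapted basis of quantum chemistry [2].

The eigenstates of largest spin, the Dicke states, are now well understood. Bärtschi and Eidenbenz prepared them in linear depth [3], and Liu, Childs and Gottesman reached polylogarithmic depth with ancillas [4]. Huang *et al.* recently obtained the optimal $O(\log n)$ depth and $O(n)$ gates, exactly and without ancillas [5]. The fast constructions depend on permutation symmetry, which only $n+1$ of the $2^n$ basis states possess.

For the remaining states, Sharma and Tulapurkar gave a deterministic scheme with $O(n)$ stages, each an all-coupled Heisenberg evolution followed by a $z$ rotation [6]. Tao, Wang and Zuo extended Ref. [3] to these states, obtaining exact ancilla-free circuits of depth $O(n)$ with $O(n^2)$ gates [7]. Another route is the inverse Schur transform [8], which Prakash *et al.* have implemented in depth $\mathrm{poly}(\log n,\log(1/\epsilon))$, with error $\epsilon$ and additional workspace [9]. General methods for matrix product states, such as Ref. [10], have costs polynomial in the bond dimension, which here can be of order $n$. To our knowledge, no exact scheme for all these states has had sub-linear depth without ancillas, or a nearly linear number of elementary gates.

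Our scheme has both properties (Table I). We count *stages*, each consisting of exchange pulses $e^{-i\alpha\,\mathbf S_i\cdot\mathbf S_j}$ on disjoint pairs followed by single qubit rotations. Any pair may be coupled, angles are arbitrary, and global phases are ignored. A CNOT takes two exchange pulses [11], so the number of stages is the usual circuit depth up to a constant. Section III relates these stages to the all-coupled Hamiltonian of Ref. [6].

**Table I.** Costs of preparation. All schemes are exact except that of Ref. [9].

| Scheme | States | Depth | Gates | Ancillas |
|---|---|---|---|---|
| Ref. [5] | Dicke | $O(\log n)$ | $O(n)$ | none |
| Ref. [6] | all | $O(n)$ | $O(n)$ collective pulses | none |
| Ref. [7] | all | $O(n)$ | $O(n^2)$ | none |
| Ref. [9] | all | $\mathrm{polylog}(n/\epsilon)$ | $n\,\mathrm{polylog}(n/\epsilon)$ | used |
| This work | all | $O(\log^3n\log\log n)$ | $O(n\log^3n)$ | none |
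| This work | all | $O(\log^2n\log\log n)$ | $O(n\log^3n)$ | $O(n\log n)$ |

## II. Proposed Preparation Scheme

We set $\hbar=1$ and $\ell=\lceil\log_2 n\rceil$, and let $|0\rangle$ denote spin up. The bracket $[\cdot]$ is 1 if the enclosed statement holds and 0 otherwise.

### A. Expansion methods as an urn process

A genealogical eigenstate is specified by its projection $M$ and a path $S_0=0,S_1,\dots,S_n=S$ in the branching diagram. Here $S_i=S_{i-1}\pm\frac12\ge0$ is the spin of the first $i$ qubits. Put $h_i=2S_i$, and let $d_i=(i-h_i)/2$ be the number of spin decrementing steps among the first $i$.

For $0\le q\le h_i$, let $|X_i(q)\rangle$ be the $i$-qubit state on this path with projection $S_i-q$. We call $q$ the *label*. This state has Hamming weight $d_i+q$, and our target is $|X_n(S-M)\rangle$. With $h=h_i$, the addition rules [2,6] for an incrementing and a decrementing step are

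$$|X_i(q)\rangle=\sqrt{\tfrac{h-q}{h}}\,|X_{i-1}(q)\rangle|0\rangle+\sqrt{\tfrac{q}{h}}\,|X_{i-1}(q-1)\rangle|1\rangle,\tag{1a}$$

$$|X_i(q)\rangle=\sqrt{\tfrac{h+1-q}{h+2}}\,|X_{i-1}(q)\rangle|1\rangle-\sqrt{\tfrac{q+1}{h+2}}\,|X_{i-1}(q+1)\rangle|0\rangle.\tag{1b}$$

The squared coefficients describe a draw without replacement in Eq. (1a) and a step of Pólya's urn in Eq. (1b). Both can be driven by a uniformly random integer $r_i\in R_i$, which we call a *seed*. For an incrementing step take $R_i=\{1,\dots,h_i\}$ and $\sigma_i=-1$. For a decrementing step take $R_i=\{0,\dots,h_i+1\}$ and $\sigma_i=+1$. Moving from the last site towards the first, define

$$y_i=[r_i\le q_i],\qquad q_{i-1}=q_i+\sigma_iy_i.\tag{2}$$

The seeds that give outcome $y_i$ from label $q_i$ form an interval $I_i\subseteq R_i$. If it has $N_i$ elements, the corresponding coefficient in Eq. (1) has modulus $\sqrt{N_i/|R_i|}$.

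Let $Y$ act as $|0\rangle\to|1\rangle$, $|1\rangle\to-|0\rangle$ on each decrementing site, and trivially on the others. Iterating Eq. (1) over the sites $m-L<i\le m$ gives

$$|X_m(q)\rangle=\sum_y\Big(\prod_i\sqrt{N_i/|R_i|}\Big)\,|X_{m-L}(q_{m-L})\rangle\otimes Y|y\rangle,\tag{3}$$

where $q_m=q$ and $y$ runs over the outcome strings that can occur. It therefore suffices to implement the *block expansion*

$$|q\rangle|0\rangle^{\otimes L}\longmapsto\sum_y\Big(\prod_i\sqrt{N_i/|R_i|}\Big)\,|q_{m-L}\rangle\otimes Y|y\rangle,\tag{4}$$

with the label held in binary. A succession of these maps from $m=n$ to $m=0$ produces the target and leaves the label at $q_0=0$.

As an example, take $h_1,h_2,h_3=1,2,1$ and $q_3=0$. Of the six seed triples, four lead to $|001\rangle$ and one each to $-|010\rangle$ and $-|100\rangle$. This gives the doublet $(2|001\rangle-|010\rangle-|100\rangle)/\sqrt6$.

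### B. Generalizing expansion methods: many qubits in one step

Computing $y$ from a superposition of seeds gives the right probabilities, but it entangles $y$ with the seeds. This entanglement has a simple form. Since $q$ and $y$ fix every label $q_i$, the seeds leading to $y$ are exactly the Cartesian product $\prod_iI_i$. Writing $|I\rangle$ for the normalized uniform superposition over $I$, we have

$$\Big(\prod_i|R_i|^{-1/2}\Big)\sum_r|y(r)\rangle|r\rangle=\sum_y\Big(\prod_i\sqrt{N_i/|R_i|}\Big)|y\rangle\bigotimes_i|I_i\rangle.\tag{5}$$

Given $q$ and $y$, the seeds are in a known product state and can be erased. This leads to the following scheme.

---

**Block Expansion Scheme**

1. Prepare the seed registers in the states $|R_i\rangle$.
2. Compute $y$ into the $L$ output sites.
3. Compute all $q_i$ as prefix sums, and from them the left end and the length $N_i$ of each $I_i$. Subtract the left end from each seed, and undo the uniform superposition over $\{0,\dots,N_i-1\}$. Then uncompute the ends, the lengths and the $q_i$.
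4. Add $\sum_i\sigma_iy_i$ to the label and apply $Y$.

---

By Eq. (5), the scheme implements Eq. (4). It remains to perform step 2 in parallel and steps 1 and 3 exactly.

#### 1. Finding all outcomes in parallel

As in parallel prefix computation [12], we compose the steps along a binary tree. This is economical because a composition has a description of the same length as the steps it contains.

Each map $q\mapsto q+\sigma_i[r_i\le q]$ is nondecreasing on the integers. For a run $B$ of consecutive sites, let $F_B$ be the composition of these maps and let $G_B(t)=\min\{q:F_B(q)\ge t\}$. Then

$$G_B(t)\le q\iff t\le F_B(q).\tag{6}$$

We claim that there are integer thresholds $\tau_i,\rho_i$ for $i\in B$, depending on $B$ and its seeds, such that for every entering label $q$ and every $t$,

$$y_i=[\tau_i\le q],\qquad F_B(q)=q+\sum_{i\in B}\sigma_i[\tau_i\le q],\qquad G_B(t)=t-\sum_{i\in B}\sigma_i[\rho_i<t].\tag{7}$$

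For a single site this holds with $\tau_i=r_i$ and $\rho_i=r_i-[\sigma_i=-1]$.

Now let $B$ consist of $B_1$, traversed first, and $B_2$. Then $F_B=F_{B_2}\circ F_{B_1}$ and $G_B=G_{B_1}\circ G_{B_2}$. By Eq. (6),

$$\tau_j\le F_{B_1}(q)\iff G_{B_1}(\tau_j)\le q,\qquad \rho_i<G_{B_2}(t)\iff F_{B_2}(\rho_i)<t.$$

Hence Eq. (7) holds for $B$ after the simultaneous replacements

$$\begin{aligned}\tau_j&\leftarrow G_{B_1}(\tau_j)=\tau_j-\sum_{i\in B_1}\sigma_i[\rho_i<\tau_j]&&(j\in B_2),\\ \rho_i&\leftarrow F_{B_2}(\rho_i)=\rho_i+\sum_{j\in B_2}\sigma_j[\tau_j\le\rho_i]&&(i\in B_1),\end{aligned}\tag{8}$$

with the other thresholds unchanged. This proves the claim.

Both replacements are monotone, so sorted lists of thresholds stay sorted. Both sums become prefix sums once the $\tau$-list of $B_2$ is merged with the $\rho$-list of $B_1$. After $\lceil\log_2L\rceil$ levels of merging, every $y_i$ is a single comparison with the input label. When all steps are incrementing, this is the divide-and-conquer decoding of a permutation from its Lehmer code, a form of which is used in Ref. [4].

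#### 2. Erasing the seeds exactly

We need the map $|N\rangle|0\rangle\to|N\rangle|u_N\rangle$, with $|u_N\rangle=N^{-1/2}\sum_{r<N}|r\rangle$, on $L$ pairs of registers at once. The values $1\le N\le m+2$ may be in superposition. Step 1 uses this map followed by a shift, and step 3 uses its inverse.

Let $s=\lceil\log_2N\rceil$ and $A^2=N/2^s>1/2$. Hadamard gates on the lowest $s$ qubits give $|\psi\rangle=A|u_N\rangle+|b\rangle$, where $|b\rangle$ is supported on $r\ge N$. One phase-matched step of amplitude amplification [13] removes $|b\rangle$. Choose $z=e^{i\phi_N}$, $0<\phi_N<\pi$, with

$$\cos\phi_N=1-\frac1{2A^2},\tag{9}$$

which is also the stopping condition of Ref. [6]. Multiply the components $r<N$ by $z$. Then apply $1+(z-1)|\psi\rangle\langle\psi|$, which is a phase $z$ on $r=0$ between two Hadamard layers.

Equation (9) says that $A^2(z-1)^2=-z$, so $(z-1)\big(1+A^2(z-1)\big)=-1$. The resulting state is therefore

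$$zA|u_N\rangle+|b\rangle-|\psi\rangle=(z-1)A|u_N\rangle=e^{i(\phi_N+\pi)/2}|u_N\rangle.\tag{10}$$

A third phase removes the prefactor.

Each of the three phases has the form $e^{i\theta(v_i)}$. Here $\theta$ is a fixed table with $\theta(0)=0$, and $v_i$ equals $N_i$ if the relevant condition holds and 0 otherwise. Reading the table separately for each site would cost of order $mL$ gates. Following the idea of sharing a lookup by sorting [14], we use instead

$$\sum_i\theta(v_i)=\sum_{t=1}^{m+2}\big(\theta(t)-\theta(t-1)\big)\,C_t,\qquad C_t=\#\{i:v_i\ge t\}.\tag{11}$$

The integers $C_t$ are computed reversibly, and one $z$ rotation on each of their bits applies the total phase. No real number is rounded.

Appendix A gives circuits for Eqs. (8) and (11). For $1\le L\le m\le n$, a block expansion needs

$$O(L\ell)\ \text{work qubits},\qquad O\big((\ell+m/L)\,\ell\log\ell\big)\ \text{stages},\qquad O\big((L\ell+m)\,\ell^2\big)\ \text{gates}.\tag{12}$$

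The work qubits start and end in $|0\rangle$.

### C. Cost of preparation without ancillas

At first, the sites not yet reached can serve as workspace. Later, the workspace must come from finished sites. Huang *et al.* free qubits in a Dicke state by compressing permutation symmetric blocks [5]. Our blocks lack that symmetry, but rotational symmetry is enough.

Consider the five sites $i+1,\dots,i+5$, and let $V_J$ be the spin-$J$ representation. Decompose

$$(\mathbb C^2)^{\otimes5}=\bigoplus_{J=1/2,\,3/2,\,5/2}V_J\otimes K_J,$$

where $K_J$ is the multiplicity space. Equation (3) embeds $V_{S_{i+5}}$ in $V_{S_i}\otimes(\mathbb C^2)^{\otimes5}$, and the embedding commutes with rotations. Since $V_{S_{i+5}}$ occurs at most once in $V_{S_i}\otimes V_J$, Schur's lemma shows that the embedding involves at most one vector $\kappa_J$ of each $K_J$.

Whatever the label, the five sites are thus supported on $\bigoplus_JV_J\otimes\kappa_J$. Its dimension is at most $2+4+6=12<2^4$. A five-qubit unitary, determined by the path, therefore puts one of these sites in $|0\rangle$ with $O(1)$ gates.

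We can now give the full algorithm. Bounded $n$ is covered by generic synthesis, so let $n$ be large. Divide each half of the register into $O(\ell)$ blocks of length $L=\Theta(n/\ell)$, short enough that the label and workspace fit in $n/12$ qubits. Then proceed as follows.

1. Write $q=S-M$ in the first half. Expand the blocks of the second half, using the first half as workspace.
2. Compress the second half in disjoint groups of five. By Eqs. (3) and (4) it already has its final reduced state, so this frees at least $n/12$ qubits.
3. Move the label into the freed qubits. Expand the blocks of the first half, using the freed qubits as workspace.
4. The label and workspace are now zero. Undo the compressions.

There are $O(\ell)$ expansions, each with $O(\ell^2\log\ell)$ stages and $O(n\ell^2)$ gates by Eq. (12). If ancillas are available, one expansion with $L=m=n$ suffices. We have proved the following.

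**Result 1.** *For every $n$, every branching path and every $M$, the spin eigenstate can be prepared exactly from $|0\rangle^{\otimes n}$, without ancillas or measurements, in $O(\log^3n\log\log n)$ stages with $O(n\log^3n)$ gates. With $O(n\log n)$ ancillas, $O(\log^2n\log\log n)$ stages suffice, with the same bound on gates.*

Almost all of these states require $\Omega(\log n)$ stages and $\Omega(n)$ gates (Appendix C). Both costs are therefore optimal up to polylogarithmic factors.

### D. Restriction of the Hamiltonian to exchange and $z$ fields

The expansions of Ref. [6] use only exchange and $z$ rotations, which conserve the Hamming weight. To respect this restriction we encode each work qubit in the states $|01\rangle,|10\rangle$ of a pair [15]. We then need a supply of blank pairs $01$.

Order the first $m$ sites as $2,4,6,\dots,5,3,1$, with even sites ascending and then odd sites descending. Let $w_m(k)$ be the string with ones on the first $k$ sites in this order. It begins with $\min(k,m-k)$ copies of $01$.

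We represent the label $q$ by $w_m(d_m+q)$, which has the same weight as $|X_m(q)\rangle$. Since $d_m\le d_m+q\le m-d_m$, the first $d_m$ pairs are blank for every label. Appendix B establishes two facts in this representation, using only exchange and $z$ rotations.

- If $d_{m-L}\ge CL\ell$, for an absolute constant $C$, the block expansion can be done within the first $m$ sites with the stage and gate counts of Eq. (12).
- For any path, the map $|w_m(d_m+q)\rangle\to|X_m(q)\rangle$ can be done within the first $m$ sites with $O(m^4)$ gates.

Suppose that $d_m\ge m/4$ for all $m\ge c\ell$, where $c$ is a large constant. While $m\ge c\ell$, the bound $d_{m-L}\ge m/4-L$ lets us take $L=\Theta(m/\ell)$. Every $O(\ell)$ expansions then halve $m$. After $O(\ell^2)$ expansions, each with $O(\ell^2\log\ell)$ stages and $O(L\ell^3)$ gates, we have $m<c\ell$. The second fact finishes the preparation with $O(\ell^4)$ gates. Appendix C shows that the supposition fails for a fraction at most $n^{-\gamma}$ of the states when $c$ is large enough.

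For an arbitrary path, prepend $g=\lceil\eta n\rceil$ pairs of steps, each an increment followed by a decrement. This leaves Eq. (1) unchanged on the original sites and ensures $d_m\ge g$ for $m\ge2g$. We can then use $L=\Theta(n/\ell)$ throughout and stop at $m=2g$. The added sites begin and end in $w_{2g}(g)=(01)^g$.

**Result 2.** *Fix $\gamma,\eta>0$. Allow only exchange pulses and $z$ rotations, acting on a computational basis state.*

*(a) All but a fraction $n^{-\gamma}$ of the $2^n$ spin eigenstates can be prepared exactly, without ancillas, in $O(\log^4n\log\log n)$ stages.*

*(b) Every one of them can be prepared exactly in $O(\log^3n\log\log n)$ stages with $2\lceil\eta n\rceil$ ancillas, which return to their initial state.*

*Both cases use $O(n\log^3n)$ gates.*

## III. Use case scenario: a permanently all-coupled register

Suppose that individual couplings cannot be switched, and that the two Hamiltonians of Ref. [6] act together on the whole register:

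$$H(t)=H_0+\sum_ib_i(t)S_i^z,\qquad H_0=J'\sum_{i<j}\mathbf S_i\cdot\mathbf S_j,\qquad J'>0.\tag{13}$$

By Appendix B, the circuits of Result 2 need only $z$ rotations and the flip-flop gate $\exp[-i\frac\pi2(S^x_iS^x_j+S^y_iS^y_j)]$. A layer of flip-flop gates follows from coherent averaging [16].

Choose integers $\mu_i=O(n)$ that coincide exactly for the pairs in the layer. Apply the fields $b_i=2\pi\nu\mu_i/t_0$ for a time $t_0=\pi/(2J')$, where $\nu$ is a large integer. Over each period $t_0/\nu$, the fields alone give a global phase. In their rotating frame $H_0$ averages to

$$\bar H=J'\sum_{i<j}S_i^zS_j^z+J'\sum_{i<j:\ \mu_i=\mu_j}\big(S_i^xS_j^x+S_i^yS_j^y\big).\tag{14}$$

The first sum is constant at fixed $M$, and the second generates the desired layer.

Over one period, the true evolution and that under $\bar H$ have the same first-order Dyson term. Each has a remainder of norm at most $(\|H_0\|t_0/\nu)^2/2$. The error of the layer is therefore at most $(\|H_0\|t_0)^2/\nu=O(n^4/\nu)$. A layer of $z$ rotations performed in time $t_0/\nu$ has error at most $\|H_0\|t_0/\nu$.

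A circuit of $D$ stages is thus reproduced within error $\epsilon$ in time $O(D/J')$, by taking $\nu=O(Dn^4/\epsilon)$. For the states of Result 2, this time is polylogarithmic in $n$ and independent of $\epsilon$. By comparison, a step of Ref. [6] starting from spin $S_i$ lasts at least $\pi/[3J'(S_i+\frac12)]$, so a path with spins $O(\sqrt n)$ takes time $\Omega(\sqrt n/J')$. The price of our shorter time is a field strength polynomial in $n$ and $1/\epsilon$.

## IV. Discussion and Conclusion

We have reduced the depth of exact, ancilla-free preparation of genealogical spin eigenstates from linear to polylogarithmic, and the number of elementary gates from quadratic to nearly linear. Once the label is loaded, the circuit does not depend on $M$. It therefore also encodes any superposition within a spin multiplet.

The results are asymptotic. The arithmetic carries large constants, so the sequential schemes [6,7] should remain preferable for small registers. For Dicke states with unrestricted rotations, Ref. [5] has lower costs. Reference [9] solves, approximately, the larger problem of implementing the whole Schur transform. We have not treated noise, the flying qubit device of Ref. [6], or the other coupling trees of Ref. [7].

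Two questions remain open. One is whether $O(\log n)$ stages suffice for every path. The other is whether Result 2(a) extends to paths that begin with a long, mostly incrementing stretch, which include the Dicke states.

## Appendix A: Circuits for the block expansion

### 1. Reversible list operations

All integers below have magnitude $O(n)$ and fit in words of $O(\ell)$ bits. We use three standard facts.

- Words can be reversibly added or compared in depth $O(\log\ell)$ with $O(\ell)$ gates and work qubits [17]. A controlled swap of words has the same cost, by copying the control.
- All prefixes of an associative operation on $p$ items take $O(p)$ operations in $O(\log p)$ layers [12].
- Two sorted lists of length $p$ can be merged by a fixed network with $O(\log p)$ layers of comparators [18].

A *pass* on $p=O(n)$ words means $O(\ell)$ layers of $O(p)$ word operations, with $O(p\ell)$ work qubits. It has depth $O(\ell\log\ell)$ and $O(p\ell^2)$ gates. For $p$ a power of two, each of the following operations takes $O(1)$ passes.

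*Compaction.* A bit string marks some of $p$ items, which are to be moved to the front in order. We use butterfly routing [19]. The marked item at position $u$ has destination $t(u)$, the number of marks before $u$. In layer $s=0,1,\dots$, pair the positions that differ in bit $s$, and swap where needed to give each marked item the correct bit $s$.

A collision would require $|u-u'|<2^{s+1}$ and $t(u)\equiv t(u')\pmod{2^{s+1}}$. This is impossible, because $0<|t(u)-t(u')|\le|u-u'|$.

To obtain the switch settings, route scratch copies of the marks and destinations, recording one bit per switch. Use these bits to route the data, and then reverse the scratch computation. The net effect is a permutation of the data controlled by the mark string.

*Splitting.* A list of $2p$ records comes with a separate tag string of $p$ zeros and $p$ ones. Swap the records tagged 1 into a blank array and compact both arrays. This gives the two sublists in order. The inverse operation interleaves any two lists according to the tag string.

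*Merging.* Given two sorted lists, copy their keys and append the list number, 0 or 1, as the lowest bit. Run the merging network on the copies, recording one bit per comparator. Copy out the resulting tag string, and undo the network and the key copies. Then interleave the actual records. Ties favour list 0, and only the tag string is left behind.

### 2. Computing the outcomes

Pad $L$ to a power of two with idle steps $\sigma=0$, for which Eqs. (7) and (8) still hold. Each run keeps a sorted list of records $(\tau,\sigma)$ and a sorted list of records $(\rho,\sigma)$. Every record carries a spare bit, which is moved with it but never read. Two runs are joined as follows.

1. Merge the $\tau$-list of $B_2$, as list 0, with the $\rho$-list of $B_1$. Now $\tau_j$ precedes $\rho_i$ exactly when $\tau_j\le\rho_i$.
2. For each record, compute the sum of $\sigma$ over preceding records with the opposite tag, and update its key by Eq. (8). Uncompute the sums, which depend only on the tags and signs.
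3. Split with the same tag string. Then merge the two $\tau$-lists and the two $\rho$-lists.

A level of the tree takes $O(1)$ passes on $O(L)$ words and leaves $3L$ tag bits. All levels together take $O(\ell)$ passes and $O(L\ell)$ qubits.

At the top, write $[\tau\le q]$ into the spare bit of every non-idle $\tau$-record, using temporary copies of $q$. Then reverse the entire tree. No control depends on a spare bit, so the reversal clears the workspace and returns each record to its original site, carrying $y_i$. Swap these bits into the output sites.

### 3. Applying the phases

The Hadamard gates are controlled by the bits of $2^s-1$. These are the prefix ORs of the bits of $N-1$, starting from the most significant.

For Eq. (11), pad the $v_i$ with zeros and sort them by $O(\ell)$ levels of merging. Take the values of $t$ in $O(m/L)$ consecutive groups of length $L$, giving zero coefficient to $t>m+2$. Merge a group, as list 0, with the sorted $v_i$. Then $C_t$ is the number of tags 1 after the record $t$. Write it into that record and split, so that each $C_t$ sits at a known position. Apply the $z$ rotations and uncompute. After the last group, undo the sorting.

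This takes $O(\ell+m/L)$ passes. The remaining arithmetic of the block expansion takes $O(1)$ passes, which proves Eq. (12).

## Appendix B: Expansion with weight conserving operations

### 1. Available gates

Two exchange pulses give a flip-flop gate:

$$e^{-i\frac\alpha2\mathbf S_u\cdot\mathbf S_v}\,Z_u\,e^{i\frac\alpha2\mathbf S_u\cdot\mathbf S_v}\,Z_u=e^{-i\alpha(S_u^xS_v^x+S_u^yS_v^y)}.$$

Negative angles are available by periodicity. A *pair rotation* acts as an element of $SU(2)$ on $\{|01\rangle,|10\rangle\}$ and fixes $|00\rangle$ and $|11\rangle$. By the Euler decomposition, it needs only $z$ rotations and two flip-flop gates with $\alpha=\pi/2$.

Controlled versions also follow from flip-flop gates (see Ref. [20] for related constructions). The gate $T=\mathrm{SWAP}\cdot\mathrm{CZ}$ is the flip-flop gate with $\alpha=\pi$, up to $z$ rotations. Let $P_{uv}(\theta)$ be a real pair rotation. Then $T_{cv}P_{uc}(-\theta)T_{cv}$ acts as $P_{uv}(-\theta)$ when site $c$ is 0, and as $P_{uv}(\theta)$ when it is 1. Multiplying by $P_{uv}(\pm\theta)$ and conjugating gives any pair rotation, controlled on either value of $c$.

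Encode 0 as $01$ and 1 as $10$. Pair rotations give all encoded single qubit gates. A controlled $iX$ and a $z$ rotation of the control give a CNOT from any site onto an encoded qubit. The control may be the first site of another encoded qubit, so encoded circuits have constant overhead.

We also need a controlled swap of two unencoded sites. A swap only changes the sign of the singlet. Rotate the singlet to $|10\rangle$ and copy the two sites into blank encoded qubits. Flip the sign if the control is 1 and the copies read $10$. Then undo the copies and the rotation.

### 2. Block expansion

Put $m'=m-L$. Use the first $a=O(L\ell)$ pairs as encoded workspace, and call the sites $2a+1,\dots,m'$ the reservoir. For $C$ large enough, $d_{m'}\ge a+4L$. The workspace is then blank in both the input and the desired output, and the reservoir has at least $8L$ sites.

First count the ones outside the workspace, copying $L$ sites at a time. This puts the weight $k=d_m+q$, and hence $q$, in the workspace. Next run the encoded block expansion. In each branch, the workspace now holds the output string $x$ and the new label, or equivalently $k'=k-|x|$. These determine both the present string $w_m(k)$ and the desired string $w_{m'}(k')\,x$.

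On the first $m'$ sites, $w_m(k)$ equals $w_{m'}(k'')$ for some $k''$ with $|k''-k'|\le L$. The two strings thus differ only on the output sites and on at most $L$ reservoir sites that are consecutive in our ordering.

Let $p$ be the power of two with $4L\le p<8L$. A *window* consists of the $L$ output sites and $p-L$ consecutive reservoir sites. Start a window at every $L$th reservoir site, placing the last one flush with the end. There are $O(m/L)$ windows, and at least one contains all the differences.

Treat the windows in turn, as follows.

1. By comparisons, decide whether this is the first window containing all the differences. If so, write its present and desired contents in the workspace. Otherwise write two zero strings.
2. Apply to the physical window the compaction marked by the first string, and then the inverse of the compaction marked by the second.
3. Uncompute the two strings and the decision.

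In the selected window the two strings have equal weight. Both compact to the same string $1\cdots10\cdots0$, so the present contents become the desired ones. In the other windows nothing moves.

Finally, erase the encoded $x$ by CNOTs from the output sites, and erase $k'$ by counting the reservoir. The counting and the windows add $O(m/L)$ passes on $O(L)$ words, which is within Eq. (12).

### 3. The last sites

Here we proceed one site at a time, as in Refs. [3,7]. For $0<k<i$, the strings $w_{i-1}(k)\,0$ and $w_{i-1}(k-1)\,1$ differ by exchanging a zero and a one, and one of them is $w_i(k)$. A real pair rotation, controlled on the other $i-2$ sites, maps $w_i(k)$ to the combination prescribed by Eq. (1). It leaves all other weights alone. The weights $k=0$ and $k=i$ need no gate.

Multiple controls are handled by Barrington's commutator method [21]. Every element of $SU(2)$ can be written as $VWV^\dagger W^\dagger$. Condition $V$ on half of the controls and $W$ on the other half, and recurse. Each halving multiplies the cost by four, giving $O(i^2)$ gates without workspace. There are $O(m^2)$ pairs $(i,k)$, so the total is $O(m^4)$.

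## Appendix C: More on the cost for typical states

The eigenstates whose path begins with $m$ given steps span a space of dimension $(2S_m+1)2^{n-m}$. They therefore form a fraction $(2S_m+1)2^{-m}$ of the basis. At most $\binom md$ such beginnings have $d$ decrements. By Hoeffding's inequality, the fraction of states with $d_m<m/4$ is at most

$$(m+1)\,2^{-m}\sum_{d<m/4}\binom md\le(m+1)\,e^{-m/8}.$$

The sum over $m\ge c\ell$ is below $n^{-\gamma}$ for large enough $c$. This completes the proof of Result 2(a).

For the lower bounds, suppose that $|M|<S$ and that $S_i>0$ for all $i\ge n/2$. There are $\binom n{\lfloor n/2\rfloor}$ paths, so a fraction $O(n^{-1/2})$ of the states has $|M|=S$. Beginnings with $S_i=0$ are counted by Catalan numbers and contribute a fraction $O(i^{-3/2})$. The supposition therefore holds for all but a fraction $O(n^{-1/2})$ of the states.

Measuring such a state in the computational basis samples the process (2). Both values of $y_n$ occur, and they give different labels $q_{n-1}$. The conditional mean of $q_{i-1}$ is affine in $q_i$, with slope $1-1/h_i$ or $1+1/(h_i+2)$. This slope vanishes only if $S_{i-1}=0$. The probability of $y_i=1$ is also affine in $q_i$, with nonzero slope. Hence qubit $n$ is correlated with every qubit $i$ satisfying $n/2\le i<n$.

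In a circuit acting on a product state, two qubits can be correlated only if their backward light cones meet. After $D$ stages, at most $4^D$ qubits have a cone meeting that of qubit $n$. Thus $D\ge\frac12\log_2\lfloor n/2\rfloor$. The correlated qubits must also be connected by pulses, which requires at least $\lfloor n/2\rfloor$ of them. Both bounds hold with any number of ancillas.
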